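\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\g}[1]{g_{_{#1}}}
\newcommand{\eqlaw}{\overset{\mathrm{law}}{=}}

\title{When is it better to stand closer? Short proofs for darts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A dart thrown from distance $d$ and aimed at $a\in\R^n$ lands at $a+dX$, where $X$ is a random vector. Franz\'en, Steif and W\"astlund proved that if $X$ is selfdecomposable, then stepping back never raises the optimal expected score. They also proved that stepping back can raise it if $X$ is nonconstant and has compact support, a point mass, a compactly supported singular part, or a complex zero of its Fourier transform.

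We give a shorter proof of these results. For compact support, we replace the theory of entire functions by an explicit payoff, a truncated parabola, and a variance computation. For the cosine payoff, we replace almost periodicity by a single average. The remaining cases take a few lines each, because a Hahn--Banach argument shows that selfdecomposability is necessary as well as sufficient.

\medskip\noindent
MSC 2010 \emph{subject classifications.} Primary 60E10; secondary 60E07.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Game and Main Results}

The model and the terminology are those of Franz\'en, Steif and W\"astlund \cite{FSW}, whose results we cite by their numbers in the arXiv version.

\begin{definition}
A \textbf{dart} is an $\R^n$-valued random vector $X$, and a \textbf{payoff function} is a Borel function $f:\R^n\to\R$ with $\sup f<\infty$. The optimal score from distance $d>0$ is
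\[
\g{X,f}(d):=\sup_{a\in\R^n}Ef(a+dX).
\]
\end{definition}

\noindent
{\bf Question:} Can a player gain by stepping back?

\medskip
She can. Let $X=\pm1$ with equal probabilities, and let $f$ be the indicator of $\{2\le|x|\le3\}$. From distance $2$ she scores with certainty by aiming at $0$. From distance $1$, at most one of her two possible landing points scores.

\begin{definition}
We call $(X,f)$ \textbf{reasonable} if $\g{X,f}$ is nonincreasing. We call $X$ \textbf{reasonable with respect to} a class of payoff functions if this holds for each $f$ in the class, and simply \textbf{reasonable} if it holds for every payoff function.
\end{definition}

\begin{definition}
We write $X|Y$ if $Y\eqlaw X+Z$ for some $Z$ independent of $X$. If $X|dX$ for every $d>1$, then $X$ is called \textbf{selfdecomposable}.
\end{definition}

The main results of \cite{FSW} say which darts are reasonable and which are not. Since that paper does not single out one of them, we prove all those announced in its abstract, together with its theorem on singular parts. Let $C_c^+$ denote the nonnegative continuous functions on $\R^n$ with compact support. Our first theorem is proved in Section~\ref{section:selfdec}.

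\begin{theorem}\label{theorem:main}
For a dart $X$ in $\R^n$ and a number $d>1$, the following are equivalent.
\begin{enumerate}[(a)]
\item $X|dX$.
\item $\g{X,f}(s)\ge\g{X,f}(ds)$ for all payoff functions $f$ and all $s>0$.
\item $\g{X,f}(1)\ge\g{X,f}(d)$ for all $f\in C_c^+$.
\end{enumerate}
Hence being selfdecomposable, being reasonable, and being reasonable with respect to $C_c^+$ are the same property.
\end{theorem}

The implication (a)$\Rightarrow$(b) is \cite[Theorem 1.7]{FSW}, and we keep its one-line proof. Whether reasonable darts must be selfdecomposable was asked in \cite[Question 11.6]{FSW}. The duality which settles this is not ours: it is a form of Strassen's criterion for convolution divisibility \cite{Strassen}. See Torgersen \cite{Torgersen} for an extension, and for Boll's related criterion for comparing location experiments. We prove the case we need in full. Theorem~\ref{theorem:main} also contains \cite[Theorem 1.18]{FSW}, on replacing a payoff function by a continuous one, and removes its hypothesis of absolute continuity.

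We turn to the negative results, which account for most of the work in \cite{FSW}. A dart is \textbf{nondegenerate} if it is not almost surely constant, and $\phi_X(t):=Ee^{it\cdot X}$ is its characteristic function. The next theorem is proved in Section~\ref{section:cosine}.

\begin{theorem}\label{theorem:cosine}
Let $X$ be a dart in $\R^n$ and let $f(x)=\cos(u\cdot x)$, where $u\ne0$. Then $\g{X,f}(d)=|\phi_X(du)|$. If $(X,f)$ is reasonable, then $u\cdot X$ has at most one point mass, and if it has none, then $\phi_X(du)\to0$ as $d\to\infty$. In particular, if $X$ has two or more point masses, then $(X,\cos x_j)$ is not reasonable for some $j$.
\end{theorem}

This comprises Theorems 1.8 and 1.11 and Proposition 1.12 of \cite{FSW}. The formula for $\g{X,f}$ is obtained as it is there. For two point masses, the original proof splits the law into its discrete and continuous parts, and then locates almost periods of the first Fourier transform inside intervals where the second is small. We use only that a bounded monotone function has a limit, together with the classical averaging formula for point masses (see \cite[Section 6.2]{Chung}), which we rederive.

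\begin{theorem}\label{theorem:negative}
Let $X$ be a nondegenerate dart in $\R^n$. Under any one of the following conditions, there is an $f\in C_c^+$ for which $(X,f)$ is not reasonable.
\begin{enumerate}[(i)]
\item For some $u\in\R^n$, the variable $u\cdot X$ is bounded and nondegenerate. (This holds if $X$, or a nondegenerate projection of $X$, has compact support.)
\item $X$ has a point mass.
\item The singular part of the law of $X$ is nonzero and compactly supported.
\item $n=1$, and $\phi_X$ is analytic at $0$ and has a zero in its strip of regularity.
\end{enumerate}
\end{theorem}

These four cases are Theorems 1.14, 1.16, 1.17 and 1.15 of \cite{FSW}. The last two are strengthened here: the payoff function found there need not be continuous in (iii), or bounded in (iv).

The original proof of (i) rests on the fact that the Fourier transform of a nondegenerate compactly supported law has a complex zero, a consequence of Hadamard's factorization theorem. Our proof, in Section~\ref{section:compact}, needs only the identity $E(b+Y)^2=b^2+EY^2$ for centered $Y$, and it does not use Theorem~\ref{theorem:main}. It is similar in spirit to the textbook variance proof that bounded infinitely divisible laws are degenerate.

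Parts (ii)--(iv) are proved in Section~\ref{section:rest}. In \cite{FSW} each needs its own payoff function, and (ii) also relies on the theorem about two point masses. Here they are read off from the equation $dX\eqlaw X+Z$, at the price that the payoff is not explicit. The properties of selfdecomposable laws involved belong to the classical theory (see \cite{Sato,Lukacs}), but we derive them from the definition.

Finally, in Section~\ref{section:closure} we recover the closure properties in \cite[Theorems 1.20 and 1.21(i),(iv)]{FSW}.

\begin{corollary}\label{corollary:closure}
(i) Let $X_1,\dots,X_m$ be independent darts, each reasonable with respect to $C_c^+$, and let $0\le d_j\le D_j$. Then, for every payoff function $f$,
\[
\sup_aEf\Big(a+\sum_jd_jX_j\Big)\ge\sup_aEf\Big(a+\sum_jD_jX_j\Big).
\]
For $f(x)=\cos(u\cdot x)$, it is enough that each $(X_j,f)$ be reasonable.

(ii) Let $X_j\to X$ in distribution. Then $\g{X_j,f}\to\g{X,f}$ pointwise for every continuous $f$ vanishing at infinity. If every $X_j$ is reasonable with respect to $C_c^+$, then $X$ is reasonable.
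\end{corollary}

Section~\ref{section:background} contains the one lemma we need. The proofs then follow in the order of the statements above, and Section~\ref{section:questions} returns to the questions raised in \cite{FSW}.

\section{Background, notation and an elementary lemma}\label{section:background}

Let $C_0$ be the space of real continuous functions on $\R^n$ vanishing at infinity, with the supremum norm, and let $C_c$ be the subspace of functions with compact support. We use the Hahn--Banach and Riesz representation theorems (see \cite[Chapters 5 and 7]{Folland}) in the following form: \emph{a linear functional of norm at most $1$ on a linear subspace of $C_0$ is given by integration against a signed Borel measure of total variation at most $1$.}

To interpret condition (iv), recall that if $\phi_X$ is analytic at $0$, its \textbf{strip of regularity} is an open horizontal strip containing $\R$, possibly all of $\mathbb C$. On this strip $\phi_X$ is analytic and equals the absolutely convergent expectation $Ee^{izX}$ (see \cite[Theorem 7.1.1]{Lukacs}).

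The following cutoff also appears in \cite[Proposition 3.1]{FSW}.

\begin{lemma}\label{lemma:cutoff}
Fix $X$ and $d$. If $\g{X,f}(1)<\g{X,f}(d)$ for some bounded continuous $f$, then the same inequality holds for some $f\in C_c^+$.
\end{lemma}

\begin{proof}
Add a constant so that $f\ge0$, and choose $a$ with $Ef(a+dX)>\g{X,f}(1)$. Take $f_k\in C_c^+$ increasing pointwise to $f$. By monotone convergence, for large $k$,
\[
\g{X,f_k}(d)\ge Ef_k(a+dX)>\g{X,f}(1)\ge\g{X,f_k}(1).\qedhere
\]
\end{proof}

\section{Reasonable is the same as selfdecomposable}\label{section:selfdec}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose that $dX\eqlaw X+Z$ with $Z$ independent of $X$. Conditioning on $Z$ gives, for every $a$,
\begin{equation}\label{eq:randomaim}
Ef(a+dsX)=Ef\big((a+sZ)+sX\big)\le\g{X,f}(s).
\end{equation}
Thus (a) implies (b), and (b) trivially implies (c).

Assume (c). By Lemma~\ref{lemma:cutoff}, the inequality in (c) holds for all $f\in C_c$. For such $f$ put $Tf(a):=Ef(a+X)$. Then $Tf\in C_0$ by bounded convergence, and the inequality applied to $f$ and to $-f$ gives
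\[
|Ef(dX)|\le\|Tf\|_\infty .
\]
So $Tf\mapsto Ef(dX)$ is a well-defined linear functional of norm at most $1$ on the subspace $T(C_c)$ of $C_0$. Hence there is a signed measure $\rho$ of total variation at most $1$ such that
\[
Ef(dX)=\int Ef(a+X)\,\rho(\mathrm{d}a)\qquad\text{for all }f\in C_c .
\]
This says that the law of $dX$ is the convolution of $\rho$ with the law of $X$. Comparing total masses, we get $\rho(\R^n)=1$. A signed measure with mass $1$ and total variation at most $1$ is a probability measure, so $X|dX$.
\end{proof}

\section{The cosine payoff and two point masses}\label{section:cosine}

\begin{proof}[Proof of Theorem \ref{theorem:cosine}]
We have $Ef(a+dX)=\operatorname{Re}\big(e^{iu\cdot a}\phi_X(du)\big)$, whose maximum over $a$ is $|\phi_X(du)|$.

Let $W$ be the difference of two independent copies of $u\cdot X$, so that $\phi_W(t)=|\phi_X(tu)|^2$. For $c\in\R$, Fubini's theorem and bounded convergence give
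\[
\frac1{2T}\int_{-T}^{T}\phi_W(t)e^{-ict}\,\mathrm{d}t
=E\,\frac{\sin (T(W-c))}{T(W-c)}\longrightarrow P(W=c)\qquad(T\to\infty),
\]
where the quotient is read as $1$ when $W=c$.

If $(X,f)$ is reasonable, the even function $\phi_W$ is nonincreasing on $(0,\infty)$, so it has a limit $\ell$ as $|t|\to\infty$. Replacing $\phi_W$ by $\ell$ changes the average on the left by $o(1)$. Therefore
\[
P(W=0)=\ell\qquad\text{and}\qquad P(W=c)=0\ \text{ for all }c\ne0 .
\]
Point masses of $u\cdot X$ at $x\ne y$ would give $P(W=x-y)>0$, so there is at most one. If there is none, then $\ell=P(W=0)=0$. For the last assertion, choose a coordinate in which two point masses of $X$ differ.
\end{proof}

\section{Compact support: a parabola with cliffs}\label{section:compact}

The idea is to pay the player the square of her error, but to penalize her heavily for missing the board. The board is just wide enough to catch every throw from distance $1+\eps$. Stepping back from $1$ to $1+\eps$ then gains an amount of order $\eps$. A player who stays at distance $1$ can safely move her aim only by $O(\eps)$, and this gains only $O(\eps^2)$.

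\begin{proof}[Proof of Theorem \ref{theorem:negative}(i)]
Translating $X$ does not change $\g{X,f}$. After translating $X$ and rescaling $u$, we may therefore assume that $Y:=u\cdot X$ satisfies $EY=0$ and $|Y|\le1$. Let $[\alpha,\beta]$ be the smallest closed interval containing $Y$ almost surely, and put
\[
v:=EY^2\in(0,1],\qquad \eps:=v/9,\qquad d:=1+\eps,
\]
\[
p:=\min\{P(Y<\alpha+\eps),\,P(Y>\beta-\eps)\}>0,\qquad M:=4/p .
\]
Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $[\alpha-\eps,\beta+\eps]$ and equal to $0$ outside $[\alpha-2\eps,\beta+2\eps]$. Define
\[
k(y):=(M+y^2)\chi(y),\qquad f(x):=k(u\cdot x).
\]
Since $\chi$ vanishes outside $[-2,2]$, we have $0\le k\le M+4$.

From distance $d$, aim at the origin. As $|dY-Y|\le\eps$, we have $\chi(dY)=1$ almost surely, and the score is $Ek(dY)=M+d^2v$.

From distance $1$, aim at any point $a$ and put $b:=u\cdot a$. If $|b|\le3\eps$, the score is
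\[
Ek(b+Y)\le M+v+b^2\le M+v+9\eps^2=M+dv .
\]
If $|b|>3\eps$, then $\chi(b+Y)=0$ with probability at least $p$, and the score is
\[
Ek(b+Y)\le(1-p)(M+4)<M .
\]
Thus $\g{X,f}(1)\le M+dv<M+d^2v\le\g{X,f}(d)$. If $n=1$, then $f$ already belongs to $C_c^+$. Otherwise apply Lemma~\ref{lemma:cutoff}.
\end{proof}

\section{Point masses, singular parts and complex zeros}\label{section:rest}

Suppose that the conclusion of Theorem~\ref{theorem:negative} fails for a nondegenerate dart $X$. By Theorem~\ref{theorem:main}, for each $d>1$ there is a $Z$, depending on $d$ and independent of $X$, with
\begin{equation}\label{eq:split}
dX\eqlaw X+Z .
\end{equation}
We show that each of (ii)--(iv) leads to a contradiction. For the first, we use the standard device of looking at the heaviest atoms.

\begin{proof}[Proof of Theorem \ref{theorem:negative}(ii)]
Fix $d>1$. The function $m(x):=P(X=x)$ attains its maximum $p>0$ on a finite nonempty set $A$. For $x\in A$, \eqref{eq:split} gives
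\[
p=P(X+Z=dx)=E\,m(dx-Z),
\]
and so $dx-Z\in A$ almost surely. Thus $dA-Z\subseteq A$ almost surely. Comparing diameters shows that $A$ is a single point $b$, and then $Z=(d-1)b$. Now \eqref{eq:split} reads $d(X-b)\eqlaw X-b$. Iterating, $X-b\eqlaw d^{-k}(X-b)\to0$, so $X$ is degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:negative}(iii)]
Let $N$ be a Borel set of Lebesgue measure zero carrying the singular part, and let $S$ have the law of $X$ conditioned on $X\in N$. Fix $d>1$. Every set $dN-z$ is Lebesgue null, and the law of $X$ is absolutely continuous off $N$. Conditioning on $Z$ therefore gives
\[
P(X\notin N,\ X+Z\in dN)=0 .
\]
By \eqref{eq:split}, the events $\{X+Z\in dN\}$ and $\{X\in N\}$ have the same probability, so they coincide almost surely. Conditioned on the first, $X+Z$ has the law of $dS$. Conditioned on the second, it has the law of the independent sum $S+Z$. Hence $S|dS$ for all $d>1$, and $S$ is reasonable. As $S$ has compact support, it is degenerate by (i). So $X$ has a point mass, which we have just ruled out.
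\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:negative}(iv)]
Let $z$ be a zero of $\phi_X$ in the strip, and note that $z\ne0$. For all $d>1$ close to $1$, the point $dz$ is also in the strip, and \eqref{eq:split} gives $E|e^{izX}|\,E|e^{izZ}|=E|e^{idzX}|<\infty$. Hence $e^{izZ}$ is integrable, and
\[
\phi_X(dz)=\phi_X(z)\,Ee^{izZ}=0 .
\]
The analytic function $\phi_X$ thus vanishes on a segment, and so identically. This contradicts $\phi_X(0)=1$.
\end{proof}

\section{Sums and limits}\label{section:closure}

\begin{proof}[Proof of Corollary \ref{corollary:closure}]
(i) By Theorem~\ref{theorem:main}, $d_jX_j|D_jX_j$ for each $j$; this is trivial if $d_j=0$ or $d_j=D_j$. Adding, we get $\sum_jd_jX_j\,|\,\sum_jD_jX_j$, and we condition as in \eqref{eq:randomaim}. For the cosine, Theorem~\ref{theorem:cosine} shows that the left side equals $\prod_j|\phi_{X_j}(d_ju)|$, and that each factor is nonincreasing in $d_j$.

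(ii) By Skorokhod's representation theorem, we may assume that $X_j\to X$ almost surely. Every $f\in C_0$ is bounded and uniformly continuous, so
\[
|\g{X_j,f}(d)-\g{X,f}(d)|\le E\sup_a|f(a+dX_j)-f(a+dX)|\longrightarrow0 .
\]
Reasonableness with respect to $C_c^+$ therefore passes to $X$, and Theorem~\ref{theorem:main} completes the proof.
\end{proof}

\section{Questions}\label{section:questions}

Theorem~\ref{theorem:main} answers Questions 11.1, 11.2 and 11.6 of \cite{FSW} in the negative: restricting to bounded or to continuous payoff functions does not enlarge the class of reasonable darts, and every reasonable dart is selfdecomposable. Selfdecomposable laws are infinitely divisible, and the nondegenerate ones on $\R$ are unimodal and absolutely continuous (see \cite{Sato}). Hence Questions 11.7--11.9 there also have negative answers.

The duality uses all payoff functions at once, so it does not address the questions in \cite{FSW} about a single fixed payoff. Its proof is also indirect, which suggests the following.

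\begin{question}
Is there one explicit construction, extending that of Section~\ref{section:compact}, which produces a nonreasonable pair $(X,f)$ with $f\in C_c^+$ for every dart $X$ that is not selfdecomposable?
\end{question}

\end{document}
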